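\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dl}{\,\mathrm{d}\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Isotropy excludes the Lavrentiev gap]{Isotropy excludes the Lavrentiev gap for convex, vectorial integral functionals}
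\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the functional
$$
g+W^{1,1}_0(\Omega)^m\ni u\mapsto\int_\Omega J(\D u)\dx
$$
has no Lavrentiev gap on a bounded Lipschitz set $\Omega\subset\R^d$ if $g$ is sufficiently regular and $J$ is convex, lower semicontinuous, and even and isotropic up to constants. Isotropy is understood as in continuum mechanics, and $u$ may be any collection of scalar, vector and tensor fields. The result holds in every dimension, without coercivity, upper bounds or doubling conditions, and $J$ may encode linear differential constraints. It follows from the existence of linear smoothing operators that preserve zero boundary values and serve all such integrands at once. An example shows that the symmetry assumption cannot be dropped.
\end{abstract}

\maketitle
{\small
\noindent\textbf{Keywords:} Lavrentiev gap, convex vectorial integral functionals, isotropy, smoothing operators

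\noindent\textbf{MSC 2020:} 49J45, 49K40, 46E35
}

\section{Introduction}
This paper concerns the Dirichlet problem for autonomous functionals
\begin{equation}\label{eq:prob}
\int_\Omega J(\D u)\dx,
\end{equation}
where $\Omega\subset\R^d$ is a bounded Lipschitz set, $u\colon\Omega\to\R^m$, and $J\colon\R^{m\times d}\to[0,+\infty]$ is convex and lower semicontinuous. We ask whether each competitor is a limit, in norm and in energy, of maps that differ from the boundary datum by a test function. When this fails one speaks of a Lavrentiev gap. As Lavrentiev \cite{Lav} discovered for a one-dimensional problem, even the infimum of an energy can then depend on the regularity of the competitors. In that case minimizers are singular and standard conforming discretizations miss them.

If the integrand depends on $x$, gaps occur already for scalar convex problems \cite{Zh,ELM,BDS}. Conditions that exclude them can be found in \cite{ACGY,BGS,CGSW,HO}. For autonomous integrands the growth is often irrelevant. No growth restriction is needed if $d=1$ \cite{AS}, if $m=1$ (see \cite{BMT14,Bou}, and \cite{BMT26} for recent progress), if $J$ is a function of $|\xi|$ (this goes back to \cite{Go}), or if $\Omega$ is star-shaped with respect to a ball.

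Much less is known for systems on Lipschitz sets. To our knowledge, the best general result is due to Koch, Ruf and Sch\"affner \cite{KRS}. Assuming $J(\xi)\geq|\xi|^p$, they exclude the gap when $0$ is an interior point of the domain of $J$ and either $p>d-1$ or $d=2$. In the remaining cases they require
\begin{equation}\label{eq:pq}
J(\xi)\leq C(1+|\xi|^q),\qquad q<+\infty,\qquad \frac1p-\frac1q\leq\frac1{d-1}.
\end{equation}
They leave open whether convexity alone suffices. Note that \eqref{eq:pq} is a restriction already for energies with quadratic coercivity in three dimensions.

We remove all of these restrictions for isotropic integrands. By isotropy we do not mean dependence on $|\xi|$ alone, as is customary in the theory of Orlicz spaces. We mean that the energy is unchanged when the field is rotated together with the underlying space. If a rotation $Q\in\SO(d)$ acts on the values of $u$ by a matrix $\rho(Q)$, this reads
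\begin{equation}\label{eq:iso}
J(\rho(Q)\xi Q^T)=J(\xi).
\end{equation}
Energies of this kind describe isotropic solids in linearized elasticity, non-Newtonian fluids and nematic order tensors. They can grow at unrelated rates in different components of $\D u$.

Our main result, Theorem \ref{thm:main}, states that \eqref{eq:iso} excludes the gap in every dimension and for every representation $\rho$. The only additional requirement on $J$ is that hydrostatic tension and compression have comparable cost. This is void if $J$ is even, and void for all $J$ if $\rho$ does not contain the standard representation. Moreover, \eqref{eq:iso} is needed only up to constants. As a complement, Theorem \ref{thm:example} exhibits a gap in dimensions $d\geq5$ for an even, convex integrand that is invariant under $\mathrm O(2)\times\mathrm O(d-2)$. So convexity alone does not suffice.

The difficulty is caused by the boundary condition. To preserve it, one moves $v=u-g$ into $\Omega$ before mollifying, for instance by passing to $v(x+rb(x))$ with an outward pointing field $b$. The gradient then contains the term $r\,\D v\,\D b$. Although this term is small in $L^p$, the integrand may be much larger in its direction than in the direction of $\D v$. In \cite{KRS} the corresponding error is estimated by the Sobolev embedding on spheres, which is the origin of the exponent $d-1$. We cancel the error instead. We write it exactly as the gradient of a test function plus a small integral operator applied to $\D v$, whose kernel is a linear combination of the maps $\xi\mapsto\rho(Q)\xi Q^T$. Jensen's inequality then does the rest. This decomposition comes from a polynomial identity, which we derive by showing that rotation invariance makes a Koszul complex exact at all non-zero frequencies, including complex ones.

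Several ingredients are borrowed. Shifts along transversal fields \cite{HMT} were combined with Piola transformations by Ern and Guermond \cite{EG} to obtain mollifiers that commute with gradient, curl and divergence; see also \cite{Li}. That construction rests on the invariance of the de Rham complex under diffeomorphisms. Signed weights with vanishing moments appear in Stein's extension operator \cite[Chapter VI]{St}. The use of commutative algebra to produce integral formulas goes back at least to Smith \cite{Sm}; see \cite{GS,IMOT} for recent work. Those results assume that the symbol has constant rank at all non-zero complex frequencies. Isotropic operators need not have this property, as the pair $(\Div,\curl)$ shows at vectors $\zeta$ with $\zeta\cdot\zeta=0$.

Section \ref{sec:main} contains the assumptions, the results and some examples. The positive results are proved in Section \ref{sec:proofs}, and the counterexample is constructed in Appendix \ref{app}.

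\section{Statement of the main result}\label{sec:main}
Throughout, $d\geq2$, $p\in[1,+\infty)$, and $\Omega\subset\R^d$ is a bounded open set that locally lies on one side of a Lipschitz graph. Functions in $W_0^{1,1}(\Omega)$ are extended by zero. We fix a continuous homomorphism $\rho\colon\SO(d)\to\mathrm O(m)$ and set
\begin{equation*}
\pi(Q)\xi=\rho(Q)\xi Q^T\quad(\xi\in\R^{m\times d}),\qquad \A=\operatorname{span}\{\pi(Q):Q\in\SO(d)\}.
\end{equation*}
Thus $\A$ is an algebra of linear maps of $\R^{m\times d}$ that contains the identity. We equip it with the operator norm.

\begin{assumption}\label{ass}
The function $J\colon\R^{m\times d}\to[0,+\infty]$ has the following properties:
\begin{enumerate}[label=(a\arabic*)]
\item\label{a1} $J$ is convex and lower semicontinuous, and $J(0)<+\infty$;
\item\label{a2} there are $c_0\in(0,1]$ and $C_0\geq1$ such that for both signs
\begin{equation*}
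J(\pm c_0\,\pi(Q)\xi)\leq C_0(1+J(\xi))\qquad\text{for all }Q\in\SO(d),\ \xi\in\R^{m\times d}.
\end{equation*}
\end{enumerate}
\end{assumption}

\begin{remark}\label{r:ass}
\begin{enumerate}[label=(\roman*)]
\item Condition \ref{a2} holds for every even $J$ satisfying \eqref{eq:iso}. It is not a doubling condition, since $c_0$ may be small.
\item Call $\xi$ \emph{hydrostatic} if $\pi(Q)\xi=\xi$ for all $Q$. If $J$ satisfies \ref{a1} and \eqref{eq:iso}, then \ref{a2} is equivalent to the existence of $c,C>0$ with
\begin{equation}\label{eq:hydro}
J(-c\xi)\leq C(1+J(\xi))\qquad\text{for all hydrostatic }\xi.
\end{equation}
Indeed, the Haar average $\Pi$ of the maps $\pi(Q)$ projects onto the hydrostatic matrices and lies in the relative interior of the convex hull of $\pi(\SO(d))$. Hence this hull also contains $(1+\theta)\Pi-\theta\,\Id$ for some $\theta>0$. Consequently $J(\Pi\xi)\leq J(\xi)$ and $J((1+\theta)\Pi\xi-\theta\xi)\leq J(\xi)$. A convex combination of $(1+\theta)\Pi\xi-\theta\xi$ and $-c\Pi\xi$ equals $-\frac{c\theta}{1+\theta+c}\xi$, so \eqref{eq:hydro} implies \ref{a2}. The converse is clear.
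\item Hydrostatic matrices are the equivariant linear maps $\R^d\to\R^m$. For $m=d\geq3$ and $\rho(Q)=Q$ they are the multiples of the identity. If $\rho$ does not contain the standard representation, there are none except $0$, and \eqref{eq:hydro} is automatic.
\end{enumerate}
\end{remark}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $J$ satisfy Assumption \ref{ass}, and let $g\in W^{1,p}(\Omega)^m$ satisfy one of the conditions
\begin{enumerate}[label=\textup{(g\arabic*)}]
\item\label{g1} $\int_\Omega J(\sigma\D g)\dx<+\infty$ for every $\sigma>0$;
\item\label{g2} $g\in C^1(\overline\Omega)^m$ and $\int_\Omega J(\sigma\D g)\dx<+\infty$ for some $\sigma>1$.
\end{enumerate}
Then every $u\in g+W_0^{1,p}(\Omega)^m$ is the limit in $W^{1,p}(\Omega)^m$ of maps $u_j\in g+C_c^\infty(\Omega)^m$ with
\begin{equation*}
\lim_{j\to+\infty}\int_\Omega J(\D u_j)\dx=\int_\Omega J(\D u)\dx.
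\end{equation*}
Consequently, \eqref{eq:prob} has the same infimum on $g+W_0^{1,p}(\Omega)^m$ and on $g+C_c^\infty(\Omega)^m$.
\end{theorem}

The two conditions on $g$ correspond to those in \cite{KRS}. If $J$ is finite-valued, every Lipschitz map satisfies \ref{g1}. Theorem \ref{thm:main} is deduced from the next result, in which no integrand appears.

\begin{theorem}\label{thm:smooth}
For every $\e>0$ there are a linear operator $S_\e\colon W_0^{1,1}(\Omega)^m\to C_c^\infty(\Omega)^m$ and smooth kernels $a_\e\colon\R^d\times\R^d\to[0,+\infty)$ and $K_\e\colon\R^d\times\R^d\to\A$ such that
\begin{equation}\label{eq:commute}
\D S_\e v(x)=\int_\Omega a_\e(x,y)\D v(y)\dy+\int_\Omega K_\e(x,y)\D v(y)\dy
\end{equation}
for all $v\in W_0^{1,1}(\Omega)^m$ and $x\in\Omega$. The kernel $a_\e(x,y)$ vanishes for $|x-y|\geq\e$, and
\begin{equation}\label{eq:schur}
\begin{aligned}
\int_{\R^d}a_\e(x,y)\dy&=1,&\qquad\int_{\R^d}a_\e(x,y)\dx&\leq1+\e,\\
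\int_{\R^d}|K_\e(x,y)|\dy&\leq\e,&\qquad\int_{\R^d}|K_\e(x,y)|\dx&\leq\e.
\end{aligned}
\end{equation}
Moreover, $S_\e v\to v$ in $W^{1,p}(\Omega)^m$ as $\e\to0$ whenever $v\in W_0^{1,p}(\Omega)^m$.
\end{theorem}

In particular, $S_\e$ respects all isotropic linear constraints on the gradient at once.

\begin{corollary}\label{c:constraint}
Let $V\subset\R^{m\times d}$ be a subspace that is invariant under all $\pi(Q)$. Then $\{v\in C_c^\infty(\Omega)^m:\D v\in V\}$ is dense in $\{v\in W_0^{1,p}(\Omega)^m:\D v\in V\text{ a.e.}\}$.
\end{corollary}

The integrand itself may be heterogeneous, anisotropic and non-convex, as long as its growth is described by $J$.

\begin{corollary}\label{c:nonconvex}
Let $J$ and $g$ be as in Theorem \ref{thm:main}, with $J$ finite-valued. Let $G\colon\Omega\times\R^{m\times d}\to[0,+\infty)$ be a Carath\'eodory function such that
\begin{equation*}
C^{-1}J(\xi)-\alpha(x)\leq G(x,\xi)\leq CJ(\xi)+\alpha(x)
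\end{equation*}
for some $C\geq1$ and $\alpha\in L^1(\Omega)$. Then the conclusion of Theorem \ref{thm:main} holds for $\int_\Omega G(x,\D u)\dx$.
\end{corollary}

Finally, the rotation group cannot be replaced by the stabilizer of a plane.

\begin{theorem}\label{thm:example}
Let $d\geq5$, $m=2(d-2)$, $1\leq p<\frac{d-2}2$ and $q>d-2$. There are a bounded Lipschitz set $\Omega\subset\R^d$, a datum $g\in C_c^\infty(\R^d)^m$ and a linear map $A$ with the following properties. The integrand $J(\xi)=|\xi|^p+|A\xi|^q$ satisfies \eqref{eq:iso} for all $Q=(Q_1,Q_2)\in\mathrm O(2)\times\mathrm O(d-2)$, where $\rho(Q)=Q_1\otimes Q_2$, and
\begin{equation*}
\inf_{u\in g+W_0^{1,p}(\Omega)^m}\int_\Omega J(\D u)\dx<\inf_{u\in g+C_c^\infty(\Omega)^m}\int_\Omega J(\D u)\dx.
\end{equation*}
\end{theorem}

\begin{remark}
We have not been able to decide whether \eqref{eq:hydro} is needed. It rules out, for instance, the unilateral constraint $\Div u\geq-1$. Apart from Corollary \ref{c:nonconvex}, we do not treat the $x$-dependent integrands of \cite{KRS}.
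\end{remark}

\begin{example}
Let $\Phi_1,\Phi_2,\Phi_3\colon[0,+\infty)\to[0,+\infty]$ be convex and lower semicontinuous with $\Phi_i(0)=0$. No relation between these functions is assumed.
\begin{enumerate}
\item (vector fields). Let $\rho(Q)=Q$, and let $\xi^{\rm dev}$ be the trace-free symmetric part of $\xi$. Then
\begin{equation*}
J(\xi)=\Phi_1(|\xi^{\rm dev}|)+\Phi_2(|\xi-\xi^T|)+\Phi_3(|\operatorname{tr}\xi|)
\end{equation*}
is admissible. The choice $\Phi_3=+\infty$ on $(0,+\infty)$ imposes incompressibility. Also admissible is any convex, lower semicontinuous, symmetric function of the eigenvalues of $\xi+\xi^T$ that is non-negative, finite at $0$ and satisfies \eqref{eq:hydro}.
\item (matrix fields). Let $u$ take values in the symmetric, or in the trace-free symmetric, $d\times d$ matrices, on which rotations act by conjugation. There are no non-zero hydrostatic gradients. Hence \emph{every} integrand satisfying \ref{a1} and \eqref{eq:iso} is covered, whether even or not. An instance is $|\D u|^p+\Phi_1(|\Div u|)+\Phi_2(|\curl u|)$, where $\Div$ and $\curl$ act row by row.
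\item (coupled fields). Taking for $\rho$ a direct sum, we can treat finitely many scalar, vector and tensor fields with an arbitrary even, convex, isotropic coupling of their gradients.
\item (constraints). One may add to any admissible integrand the function that vanishes on a non-empty, closed, convex, $\pi$-invariant set $\mathcal Z=-\mathcal Z$ and equals $+\infty$ elsewhere. The set $\mathcal Z$ may have empty interior.
\end{enumerate}
\end{example}

\section{Proofs}\label{sec:proofs}

\subsection{An algebraic identity}
Repeated indices $a,c,l,l_1,l_2,\dots$ are summed from $1$ to $d$. Let $R=\R[\eta,\zeta]$ be the ring of polynomials in $\eta,\zeta\in\R^d$, and put $\kappa=\eta-\zeta$. Later $\eta$ and $\zeta$ will act on kernels $T(x,y)$ as $\nabla_x$ and $-\nabla_y$.

Let $\F$ be the $R$-module of polynomials in $(\eta,\zeta)$ with values in the linear maps from $\R^m$ to $\R^{m\times d}$. For $P\in\R^{m\times m}$ and $K\in\A$ we define $X^a,\Gamma^P,\Gamma_K\in\F$ by
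\begin{equation*}
X^aw=w\otimes e_a,\qquad\Gamma^Pw=Pw\otimes\eta,\qquad\Gamma_Kw=K(w\otimes\zeta)\qquad(w\in\R^m).
\end{equation*}
The symbols $\Gamma^P$ will produce gradients, and the symbols $\Gamma_K$ will produce terms like the last one in \eqref{eq:commute}. Let $N\subset\F$ be the submodule generated by all $\Gamma^P$ and $\Gamma_K$, and set
\begin{equation*}
\overline N=\{\Gamma\in\F:|\zeta|^{2s}\Gamma\in N\text{ for some }s\geq0\},\qquad M=\F/\overline N,
\end{equation*}
where $|\zeta|^2=\zeta_1^2+\dots+\zeta_d^2$. These modules are finitely generated, and they are graded by the degree in $\eta$ and by the degree in $\zeta$. Multiplication by $|\zeta|^2$ is injective on $M$. Note also that
\begin{equation}\label{eq:cycle}
\kappa_aX^a=\Gamma^{\Id}-\Gamma_{\Id}\in N.
\end{equation}

The Koszul complex of $\kappa$ with coefficients in a module $L$ consists, in degree $j$, of the skew-symmetric arrays $Z=(Z^{a_1\dots a_j})$ with entries in $L$. Its differential is $(\iota Z)^{a_2\dots a_j}=\kappa_cZ^{ca_2\dots a_j}$, and we write $H_j(L)$ for its homology. We use the following standard facts \cite[Section 1.6]{BH}.
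\begin{itemize}
\item $H_j(L)$ is annihilated by $\kappa_1,\dots,\kappa_d$, and its formation commutes with localization.
\item Up to isomorphism, the complex does not change if $\kappa$ is multiplied by a matrix that is invertible over the ground ring.
\item $H_j(L)=0$ for $j\geq1$ if the sequence is regular on $L$, that is, if each member acts injectively on the quotient of $L$ by the preceding members.
\end{itemize}

The next lemma is the only place where the structure of $\A$ is used. Step 3 of its proof is the classical argument showing that, in characteristic zero, a finitely generated module with a connection has no torsion.

\begin{lemma}\label{l:koszul}
There is $k_0\in\mathbb N$ such that $\zeta^\alpha H_j(M)=0$ for all $j\geq1$ and all multi-indices $\alpha$ of length $k_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Infinitesimal rotations.

We let $\SO(d)$ act on $\F$ by rotating $\eta$ but not $\zeta$:
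\begin{equation*}
(Q\cdot\Gamma)(\eta,\zeta)=\pi(Q)\,\Gamma(Q^T\eta,\zeta).
\end{equation*}
Then $Q\cdot\Gamma^P=\Gamma^{\rho(Q)P}$ and $Q\cdot\Gamma_K=\Gamma_{\pi(Q)K}$. Moreover, $Q\cdot(f\Gamma)=f(Q^T\eta,\zeta)\,Q\cdot\Gamma$ for $f\in R$. Hence $N$ and $\overline N$ are invariant. The action preserves degrees and is smooth on each of the finite-dimensional homogeneous components. For $i<d$ we differentiate it along the rotations of the $(i,d)$-plane. This gives $\R$-linear maps $\mathscr D_i\colon M\to M$ with
\begin{equation}\label{eq:leibniz}
\mathscr D_i(fw)=(V_if)w+f\mathscr D_iw\quad(f\in R,\ w\in M),\qquad V_i=\eta_d\partial_{\eta_i}-\eta_i\partial_{\eta_d}.
\end{equation}

\textbf{Step 2:} Localization.

Fix $j\geq1$. Since $H_j(M)$ is finitely generated, it suffices to show that $H_j(M)_{\mathfrak p}=0$ for each prime ideal $\mathfrak p$ that does not contain all of $\zeta_1,\dots,\zeta_d$. Indeed, every $\zeta_i$ then lies in the radical of the annihilator of $H_j(M)$.

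The claim is clear if some $\kappa_i$ is not in $\mathfrak p$. So assume that $\kappa_1,\dots,\kappa_d\in\mathfrak p$ and, after relabeling the coordinates, that $\zeta_d\notin\mathfrak p$. Then $\eta_d$ and $\eta_d+\zeta_d$ are units of $R_{\mathfrak p}$. Put
\begin{equation*}
t=|\eta|^2-|\zeta|^2=(\eta_a+\zeta_a)\kappa_a.
\end{equation*}
The sequence $t,\kappa_1,\dots,\kappa_{d-1}$ arises from $\kappa$ through a matrix that is invertible over $R_{\mathfrak p}$. It therefore remains to prove that this sequence is regular on $M_{\mathfrak p}$.

\textbf{Step 3:} Regularity.

Suppose that $tw=0$ for some non-zero $w\in M$. Then the component of $w$ of lowest degree in $\eta$ is annihilated by $|\zeta|^2$, which is impossible. Hence $t$ acts injectively on $M$, and so on $M_{\mathfrak p}$.

Now let $i<d$ and $L=M_{\mathfrak p}/(t,\kappa_1,\dots,\kappa_{i-1})M_{\mathfrak p}$. The quotient rule extends $\mathscr D_i$ to $M_{\mathfrak p}$, preserving \eqref{eq:leibniz}. We have
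\begin{equation*}
V_it=0,\qquad V_i\kappa_{i'}=0\quad(i'<i),\qquad V_i\kappa_i=\eta_d.
\end{equation*}
Thus $\mathscr D=\eta_d^{-1}\mathscr D_i$ descends to $L$, where it satisfies
\begin{equation*}
\mathscr D(\kappa_i^kw)=k\kappa_i^{k-1}w+\kappa_i^k\mathscr Dw\qquad(k\geq1).
\end{equation*}
Let $w_0\in L$ with $\kappa_iw_0=0$. If $w_0=\kappa_i^{k-1}w$ for some $w\in L$, then $\kappa_i^kw=0$, and the last formula gives $kw_0=-\kappa_i^k\mathscr Dw$. By induction, $w_0\in\kappa_i^kL$ for every $k$. For a finitely generated module over a Noetherian local ring, the multiples by the powers of the maximal ideal intersect in $0$ (Krull's theorem, \cite[Corollary 5.4]{Ei}). Hence $w_0=0$.
\end{proof}

Next we allow coefficients in $\mathcal C=C^\infty(\R^d)$. Tensor products are taken over $\R$. On $\mathcal C\otimes\F$ and $\mathcal C\otimes M$ the derivative $\partial_c=\partial/\partial x_c$ acts on the first factor. From now on, degree means total degree in $(\eta,\zeta)$.

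\begin{lemma}\label{l:identity}
Let $b\in C_c^\infty(\R^d)^d$ and $B=b(x)\cdot\zeta$. There are integers $n,s\geq1$ and $Y^1,\dots,Y^d\in\mathcal C\otimes\F$ such that $(\partial_cB)Y^c=0$ and such that
\begin{equation}\label{eq:H}
H:=B^n(\partial_aB)X^a-(\kappa_c-\partial_c)Y^c
\end{equation}
satisfies
\begin{equation}\label{eq:Hrep}
|\zeta|^{2s}H=\sum_if_i(x)\,p_i(\eta,\zeta)\,\Gamma_i.
\end{equation}
Here the sum is finite, $f_i\in\mathcal C$, $p_i\in R$ has degree at most $n+2s$, and each $\Gamma_i$ is of the form $\Gamma^P$ or $\Gamma_K$.
\end{lemma}

The point is the degree bound. The identity \eqref{eq:cycle} alone would give degree $n+2s+1$, and the saving of one degree is what makes $K_\e$ small.

\begin{proof}
Let $\mathcal M$ be the localization of $\mathcal C\otimes M$ at the powers of $B$. It is graded, with $B^{-1}$ of degree $-1$. The derivatives $\partial_c$ extend to $\mathcal M$ by the quotient rule. They preserve degrees and commute with each other and with multiplication by $\kappa_1,\dots,\kappa_d$. By Lemma \ref{l:koszul}, $B^{k_0}$ annihilates $\mathcal C\otimes H_j(M)$ for $j\geq1$. Therefore
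\begin{equation}\label{eq:exact}
H_j(\mathcal M)=0\qquad\text{for }j\geq1.
\end{equation}

\textbf{Step 1:} We find a skew-symmetric array $(\theta^{ca})$ in $\mathcal M$, whose entries are sums of homogeneous elements of degree at most $-1$, such that
\begin{equation}\label{eq:theta}
X^a=(\kappa_c-\partial_c)\theta^{ca}.
\end{equation}

We use arrays with upper and lower indices that are skew-symmetric in each group. The map $\iota$ acts on the upper indices. The exterior derivative $\mathrm d$ acts on the lower ones: $(\mathrm dZ)_{l_1\dots l_j}$ is the average of $\partial_{l_1}Z_{l_2\dots l_j}$ over all permutations of the indices, taken with signs. Then $\mathrm d\mathrm d=0$ and $\mathrm d\iota=\iota\mathrm d$.

We construct arrays $\Theta_j$, homogeneous of degree $-j$, with $j+1$ upper and $j-1$ lower indices, such that
\begin{equation*}
\iota\Theta_1=X,\qquad\iota\Theta_{j+1}=\mathrm d\Theta_j\quad(1\leq j\leq d-1).
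\end{equation*}
The array $\Theta_1$ exists by \eqref{eq:cycle} and \eqref{eq:exact}. Given $\Theta_j$, the array $\iota\mathrm d\Theta_j=\mathrm d\iota\Theta_j$ equals $\mathrm dX$ or $\mathrm d\mathrm d\Theta_{j-1}$, and so vanishes. Thus \eqref{eq:exact} provides $\Theta_{j+1}$. Since $\iota$ raises degrees by one, we may keep only the component of degree $-j-1$. Finally $\Theta_d=0$, because it is skew-symmetric in $d+1$ indices.

Consider the traces $\theta_j^{ca}=(\Theta_j)^{c\,a\,l_1\dots l_{j-1}}_{l_1\dots l_{j-1}}$. We have $\kappa_c\theta_1^{ca}=X^a$. By the skew-symmetry in the upper indices,
\begin{equation*}
\kappa_c\theta_{j+1}^{ca}=(\mathrm d\Theta_j)^{a\,l_1\dots l_j}_{l_1\dots l_j}=\partial_{l_1}(\Theta_j)^{a\,l_1l_2\dots l_j}_{l_2\dots l_j}=\partial_l\theta_j^{al}=-\partial_c\theta_j^{ca}.
\end{equation*}
As $\theta_d=0$, the sum $\theta=\sum_{j=1}^{d-1}(-1)^{j-1}\theta_j$ satisfies \eqref{eq:theta}.

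\textbf{Step 2:} Clearing denominators.

Choose $k\geq1$ and a skew-symmetric array $(\vartheta^{ca})$ in $\mathcal C\otimes\F$, of degree at most $k-1$, such that $\theta^{ca}$ is the class of $B^{-k}\vartheta^{ca}$. For $n\geq k$ put
\begin{equation*}
Y_n^c=B^{n-k}(\partial_aB)\vartheta^{ca},
\end{equation*}
and let $H^{(n)}$ be the corresponding expression \eqref{eq:H}. It has degree at most $n+1$. Skew-symmetry gives $(\partial_cB)Y_n^c=0$, and hence $H^{(n)}=B^{n-k}H^{(k)}$.

The expression $\partial_c(B^k\partial_aB)$ is symmetric in $a$ and $c$. So \eqref{eq:theta} yields, in $\mathcal M$,
\begin{equation*}
(\kappa_c-\partial_c)Y_k^c=B^k(\partial_aB)(\kappa_c-\partial_c)\theta^{ca}=B^k(\partial_aB)X^a.
\end{equation*}
Thus $H^{(k)}$ vanishes in $\mathcal M$. This means that $H^{(n)}=B^{n-k}H^{(k)}$ belongs to $\mathcal C\otimes\overline N$ for some $n\geq k$. For this $n$ and some $s\geq1$ we get $|\zeta|^{2s}H^{(n)}\in\mathcal C\otimes N$. This element has degree at most $n+2s+1$, and the generators of $N$ are homogeneous of degree one. This proves \eqref{eq:Hrep}.
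\end{proof}

\subsection{Construction of the smoothing operators}
The regularity of $\partial\Omega$ enters through the following known fact, see \cite{HMT} and \cite[Section 2]{EG}. We include the short proof.

\begin{lemma}\label{l:field}
There are $b\in C_c^\infty(\R^d)^d$ and $\delta,t_0>0$ such that for all $0<t\leq t_0$ and $x,y\in\R^d$
\begin{equation*}
\dist(x,\R^d\setminus\Omega)\leq\delta t\quad\text{and}\quad|y-x-tb(x)|\leq\delta t\qquad\Longrightarrow\qquad y\notin\Omega.
\end{equation*}
\end{lemma}

\begin{proof}
There are finitely many bounded open sets $O_i$ covering $\partial\Omega$, unit vectors $\omega_i$ and $\delta,t_1>0$ such that $x'+t(\omega_i+z)\notin\Omega$ whenever $x'\in O_i\setminus\Omega$, $|z|\leq2\delta$ and $0\leq t\leq t_1$. Choose non-negative $\varphi_i\in C_c^\infty(O_i)$ whose sum equals $1$ on a neighborhood $O$ of $\partial\Omega$, and set $b=\sum_i\varphi_i\omega_i$.

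For $x$ and $y$ as in the statement we can write $y=x'+t(b(x)+z)$ with $x'\notin\Omega$, $|x'-x|\leq\delta t$ and $|z|\leq2\delta$. Let $t_0$ be small. If $x\notin O$, the segment from $x'$ to $y$ does not meet $\partial\Omega$, so $y\notin\Omega$. If $x\in O$, we reach $y$ from $x'$ by the successive steps $t\varphi_i(x)(\omega_i+z)$. Each non-zero step starts in the corresponding set $O_i$, and therefore none of the steps ends in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $b,\delta,t_0$ be given by Lemma \ref{l:field}, and apply Lemma \ref{l:identity} to this field $b$. Fix a non-negative $\phi\in C_c^\infty(B_\delta(0))$ with integral $1$. We may assume that $\e\leq1$.

\textbf{Step 1:} Choice of the kernel.

Put $L=n+2s+1$. Take a non-negative $\mu_0\in C_c^\infty(1,2)$ with integral $1$, and $\psi_1,\dots,\psi_L\in C_c^\infty(1,2)$ with $\int\lambda^j\psi_i\dl=\delta_{ij}$ for $1\leq i,j\leq L$. For $\Lambda\geq1$ set
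\begin{equation*}
\mu_1(\lambda)=-\sum_{i=1}^L\Big(\int t^i\mu_0(t)\,\mathrm dt\Big)\Lambda^{-i-1}\psi_i(\lambda/\Lambda),\qquad\mu=\mu_0+\mu_1.
\end{equation*}
We fix $\Lambda$ so large that $\|\mu_1\|_{L^1}\leq\e/4$. By construction, $\int\lambda^j\mu\dl=0$ for $1\leq j\leq L$. Hence $\lambda\mu$ is the $L$-th derivative of a function in $C_c^\infty(1,2\Lambda)$. So there are $\gamma,\nu\in C_c^\infty(1,2\Lambda)$ with
\begin{equation}\label{eq:gamma}
\lambda\mu=\Big(-\frac{\mathrm d}{\mathrm d\lambda}\Big)^n\gamma,\qquad\gamma=\Big(-\frac{\mathrm d}{\mathrm d\lambda}\Big)^{2s+1}\nu.
\end{equation}

Let $0<r\leq\min\{1,t_0/(2\Lambda)\}$. In the rest of the proof, constants may depend on $\Lambda$ but not on $r$. For $f\in C_c^\infty(1,2\Lambda)$ define
\begin{equation*}
\tau_f(x,h)=\int\phi(h-\lambda b(x))f(\lambda)\dl,\qquad T_f(x,y)=r^{-d}\tau_f\Big(x,\frac{y-x}r\Big).
\end{equation*}
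Lemma \ref{l:field} with $t=\lambda r$ shows that
\begin{equation}\label{eq:support}
T_f(x,y)=0\qquad\text{if }y\in\Omega\text{ and }\dist(x,\R^d\setminus\Omega)\leq\delta r.
\end{equation}
Differentiating under the integral sign, and integrating by parts in $\lambda$ for the first formula, we obtain
\begin{equation}\label{eq:rules0}
-b\cdot\nabla_h\tau_f=\tau_{-f'},\qquad\partial_{x_c}\tau_f=-\partial_cb\cdot\nabla_h\tau_{\lambda f}.
\end{equation}
For $v\in W_0^{1,1}(\Omega)^m$, an integration by parts in $y$ gives
\begin{equation}\label{eq:commutator}
\D\int_\Omega T_\mu(x,y)v(y)\dy=\int_\Omega T_\mu(x,y)\D v(y)\dy+\int_\Omega\mathcal E(x,y)v(y)\dy,
\end{equation}
where $\mathcal E=X^a(\partial_{x_a}+\partial_{y_a})T_\mu$.

\textbf{Step 2:} Rewriting the error $\mathcal E$.

For a smooth scalar function $T(x,y)$ and $\Gamma=\sum_j\beta_j(x)G_j(\eta,\zeta)$ with $\beta_j\in\mathcal C$ and $G_j\in\F$, we set
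\begin{equation*}
\Gamma\star T=\sum_jG_j(\nabla_x,-\nabla_y)\big[\beta_j(x)T(x,y)\big].
\end{equation*}
The product rule and \eqref{eq:rules0} imply
\begin{align}
r\,(B\Gamma)\star T_f&=\Gamma\star T_{-f'},\label{eq:rule1}\\
((\kappa_c-\partial_c)\Gamma)\star T_f&=\Gamma\star(\partial_{x_c}+\partial_{y_c})T_f=r\,((\partial_cB)\Gamma)\star T_{\lambda f}.\label{eq:rule2}
\end{align}
Using \eqref{eq:rule2}, and then \eqref{eq:gamma} and \eqref{eq:rule1}, we find
\begin{equation*}
\mathcal E=r\,((\partial_aB)X^a)\star T_{\lambda\mu}=r^{n+1}(B^n(\partial_aB)X^a)\star T_\gamma.
\end{equation*}
Since $(\partial_cB)Y^c=0$, formula \eqref{eq:rule2} also shows that $((\kappa_c-\partial_c)Y^c)\star T_\gamma=0$. Hence, by \eqref{eq:H},
\begin{equation}\label{eq:EH}
\mathcal E=r^{n+1}H\star T_\gamma.
\end{equation}

\textbf{Step 3:} Division by $|\zeta|^{2s}$.

We invert $\Delta^s$ in the variable $y$ alone, which does not enlarge supports in $x$. Let $E$ be the standard fundamental solution of $\Delta^s$ on $\R^d$. Its derivatives of order at least $2s+1$ are $O(|h|^{-d-1})$ as $|h|\to\infty$. By \eqref{eq:gamma} and \eqref{eq:rules0},
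\begin{equation*}
W(x,\cdot):=E*\tau_\gamma(x,\cdot)=(-b(x)\cdot\nabla_h)^{2s+1}\big(E*\tau_\nu(x,\cdot)\big).
\end{equation*}
All derivatives of $\tau_\nu$ are bounded, and $\tau_\nu(x,\cdot)$ is supported in a fixed ball. Therefore each derivative of $W$ with respect to $(x,h)$ is bounded by a constant times $(1+|h|)^{-d-1}$.

Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $\{\dist(\cdot,\R^d\setminus\Omega)\geq\delta r\}$ and $|\partial^\alpha\chi|\leq C_\alpha r^{-|\alpha|}$. Set
\begin{equation*}
U(x,y)=\chi(x)\,r^{2s-d}\,W\Big(x,\frac{y-x}r\Big).
\end{equation*}
Then $\Delta_y^sU=\chi T_\gamma$, and
\begin{equation}\label{eq:Ubound}
|\partial^\alpha_{x,y}U(x,y)|\leq C_\alpha\,r^{2s-|\alpha|}\,r^{-d}\Big(1+\frac{|x-y|}r\Big)^{-d-1}.
\end{equation}
By \eqref{eq:support}, $T_\gamma=\chi T_\gamma$ on the open set $\R^d\times\Omega$. On this set, \eqref{eq:EH} and \eqref{eq:Hrep} therefore give
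\begin{equation}\label{eq:Erep}
\mathcal E=r^{n+1}(|\zeta|^{2s}H)\star U=\sum_i\Gamma_i(\nabla_x,-\nabla_y)U_i,
\end{equation}
where $U_i=r^{n+1}p_i(\nabla_x,-\nabla_y)[f_iU]$. These functions vanish for $x\notin\operatorname{supp}\chi$. Since $p_i$ has degree at most $n+2s$, estimate \eqref{eq:Ubound} yields
\begin{equation}\label{eq:small}
|U_i(x,y)|\leq Cr\cdot r^{-d}\Big(1+\frac{|x-y|}r\Big)^{-d-1}.
\end{equation}

\textbf{Step 4:} Conclusion.

Let $\mathcal P=\sum U_iP_i$, where the sum runs over the indices with $\Gamma_i=\Gamma^{P_i}$. Let $\mathcal K=\sum U_iK_i$, where the sum runs over the other indices, for which $\Gamma_i=\Gamma_{K_i}$ with $K_i\in\A$. For $v\in W_0^{1,1}(\Omega)^m$, formula \eqref{eq:Erep} and an integration by parts in $y$ give
\begin{equation*}
\int_\Omega\mathcal E(x,y)v(y)\dy=\D\int_\Omega\mathcal P(x,y)v(y)\dy+\int_\Omega\mathcal K(x,y)\D v(y)\dy.
\end{equation*}
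We define
\begin{equation*}
S_\e v(x)=\int_\Omega\big(T_\mu(x,y)\Id-\mathcal P(x,y)\big)v(y)\dy,\qquad a_\e=T_{\mu_0},\qquad K_\e=T_{\mu_1}\Id+\mathcal K.
\end{equation*}
By \eqref{eq:support} and the support of $\mathcal P$, we have $S_\e v\in C_c^\infty(\Omega)^m$. The identity \eqref{eq:commute} follows from \eqref{eq:commutator}.

Clearly $a_\e\geq0$, $\int a_\e\dy=1$ and $\int|T_f|\dy\leq\|f\|_{L^1}$. For small $r$ and $\lambda\leq2\Lambda$, the map $x\mapsto x+\lambda rb(x)$ is a diffeomorphism of $\R^d$ with Jacobian $1+O(r)$. Hence $\int|T_f|\dx\leq(1+Cr)\|f\|_{L^1}$. Moreover, $T_f(x,y)=0$ for $|x-y|\geq Cr$. Together with \eqref{eq:small} and $\|\mu_1\|_{L^1}\leq\e/4$, this proves \eqref{eq:schur} and the claim on the support of $a_\e$, once $r$ is small enough.

Finally, denote the two integral operators in \eqref{eq:commute} by $\mathbf A_\e$ and $\mathbf K_\e$. By \eqref{eq:schur} and Schur's test, their norms on $L^p(\Omega)$ are at most $1+\e$ and $\e$, respectively. Since $\mathbf A_\e f\to f$ uniformly for $f\in C_c(\Omega)$, we get
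\begin{equation}\label{eq:approxid}
\mathbf A_\e f\to f\quad\text{in }L^p(\Omega)\qquad\text{for all }f\in L^p(\Omega).
\end{equation}
For $v\in W_0^{1,p}(\Omega)^m$ it follows that $\D S_\e v\to\D v$ in $L^p$, and Poincar\'e's inequality completes the proof.
\end{proof}

\subsection{Approximation results}
We keep the notation $\mathbf A_\e$ and $\mathbf K_\e$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Fatou's lemma, the energy is lower semicontinuous with respect to strong convergence in $W^{1,p}(\Omega)^m$. So we only need to construct a sequence that satisfies the $\limsup$ inequality, and we may assume that $\int_\Omega J(\D u)\dx<+\infty$. Fix $\sigma>1$ with $\int_\Omega J(\sigma\D g)\dx<+\infty$. By convexity, $J(\D g)$ is integrable as well.

\textbf{Step 1:} Two consequences of Assumption \ref{ass}.

The convex hull of the maps $\pm c_0\pi(Q)$ is symmetric and spans $\A$. It therefore contains a ball of some radius $c_1>0$ around $0$ in $\A$, and convexity gives
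\begin{equation}\label{eq:stable}
J(K\xi)\leq C_0(1+J(\xi))\qquad\text{for all }K\in\A\text{ with }|K|\leq c_1.
\end{equation}
Let $V$ be the linear span of $\{J<+\infty\}$. Choose a basis $(\xi_i)$ of $V$ on which $J$ is finite. By \ref{a2}, $J$ is bounded on the convex hull of the matrices $\xi_i$ and $-c_0\xi_i$. Thus there are $c_2,C_1>0$ with
\begin{equation}\label{eq:bounded}
J(\xi)\leq C_1\qquad\text{for all }\xi\in V\text{ with }|\xi|\leq c_2.
\end{equation}

\textbf{Step 2:} The approximating maps.

Put $v=u-g$ and $u_{\e,t}=g+tS_\e v$ for $t\in(0,1)$. Then $u_{\e,t}\in g+C_c^\infty(\Omega)^m$, and $u_{\e,t}\to g+tv$ in $W^{1,p}(\Omega)^m$ as $\e\to0$. Define
\begin{gather*}
m_\e(x)=\int_{\R^d\setminus\Omega}a_\e(x,y)\dy,\\
e_\e'(x)=\int_\Omega a_\e(x,y)(\D g(x)-\D g(y))\dy,\qquad e_\e''=\mathbf K_\e\D v.
\end{gather*}
By \eqref{eq:commute},
\begin{equation*}
\D u_{\e,t}=t\,(\mathbf A_\e\D u+m_\e\D g)+(1-t)\Big(\D g+\frac t{1-t}(e_\e'+e_\e'')\Big).
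\end{equation*}
Set $\beta=\frac{2t\sigma}{(1-t)(\sigma-1)}$. Convexity, Jensen's inequality and $J\geq0$ give
\begin{equation*}
J(\D u_{\e,t})\leq t\big(\mathbf A_\e[J(\D u)]+m_\e J(\D g)\big)+(1-t)\big(J(\sigma\D g)+J(\beta e_\e')+J(\beta e_\e'')\big).
\end{equation*}
We have $\int_\Omega\mathbf A_\e[J(\D u)]\dx\leq(1+\e)\int_\Omega J(\D u)\dx$. Also $0\leq m_\e\leq1$ and $m_\e\to0$ pointwise in $\Omega$. In Step 3 we show that
\begin{equation}\label{eq:errors}
\limsup_{\e\to0}\int_\Omega J(\beta e_\e')+J(\beta e_\e'')\dx\leq C_2
\end{equation}
with $C_2$ independent of $\beta$. It then follows that
\begin{equation*}
\limsup_{t\uparrow1}\limsup_{\e\to0}\int_\Omega J(\D u_{\e,t})\dx\leq\int_\Omega J(\D u)\dx,
\end{equation*}
and a diagonal sequence has the required properties.

\textbf{Step 3:} Proof of \eqref{eq:errors}.

Let $F=\frac{c_0}2\D v=\frac12(c_0\D u)+\frac12(-c_0\D g)$. By \ref{a2}, $J(F)$ is integrable. We write
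\begin{equation*}
\beta e_\e''(x)=\int_\Omega\widetilde K(x,y)F(y)\,\frac{|K_\e(x,y)|}\e\dy,\qquad\widetilde K=\frac{2\beta\e}{c_0}\,\frac{K_\e}{|K_\e|},
\end{equation*}
with $\widetilde K=0$ where $K_\e=0$. The measure $\e^{-1}|K_\e(x,y)|\dy$ has mass at most one, and $|\widetilde K|\leq c_1$ for small $\e$. Jensen's inequality, \eqref{eq:stable} and \eqref{eq:schur} thus yield
\begin{equation*}
\int_\Omega J(\beta e_\e'')\dx\leq|\Omega|J(0)+C_0\int_\Omega1+J(F)\dx.
\end{equation*}

The function $e_\e'$ takes values in $V$, because $\D g$ does. By \eqref{eq:bounded}, $J(\beta e_\e')\leq C_1$ outside the set $\Omega_\e=\{x\in\Omega:\beta|e_\e'(x)|>c_2\}$. In case \ref{g2} we have $e_\e'\to0$ uniformly, so $\Omega_\e$ is empty for small $\e$.

In case \ref{g1} we have $e_\e'\to0$ in $L^1$ by \eqref{eq:approxid}, so $|\Omega_\e|\to0$. Moreover, by Jensen's inequality,
\begin{equation*}
J(\beta e_\e')\leq J(0)+J(2\beta\D g)+\mathbf A_\e[J(-2\beta\D g)].
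\end{equation*}
The functions $J(\pm2\beta\D g)$ are integrable by \ref{g1} and \ref{a2}. Hence the right-hand side converges in $L^1(\Omega)$ by \eqref{eq:approxid}, and its integral over $\Omega_\e$ tends to zero. In both cases $\limsup_{\e\to0}\int_\Omega J(\beta e_\e')\dx\leq C_1|\Omega|$, which proves \eqref{eq:errors}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:constraint}]
Every element of $\A$ maps $V$ into itself. So if $\D v\in V$ a.e., then $\D S_\e v\in V$ by \eqref{eq:commute}. It remains to recall that $S_\e v\to v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:nonconvex}]
We argue as in \cite[Chapter X]{ET} and \cite{KRS}. Take the sequence $(u_j)$ from Theorem \ref{thm:main} and pass to a subsequence with $\D u_j\to\D u$ a.e. If $G(\cdot,\D u)$ is not integrable, Fatou's lemma gives the claim. Otherwise $J(\D u)$ is integrable. Since $J$ is continuous, the majorants $CJ(\D u_j)+\alpha$ converge a.e., and their integrals converge to the integral of the limit. The generalized dominated convergence theorem now applies to $G(\cdot,\D u_j)$.
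\end{proof}

\appendix
\section{A gap without isotropy}\label{app}
We prove Theorem \ref{thm:example}. As in Zhikov's checkerboard example \cite{Zh}, the singular competitor is built from a function that takes different constant values on two cones with a common vertex. Here the cones are part of the geometry of $\Omega$, and the integrand does not depend on $x$.

\textbf{Step 1:} The setting.

Put $k=d-2$. Write $x=(y,z)\in\R^2\times\R^k$ and $u=(u_1,u_2)$ with $u_1,u_2\in\R^k$. Define $A$ by
\begin{equation*}
A\D u=(\partial_{y_1}u_2-\partial_{y_2}u_1,\ \curl_zu_1,\ \curl_zu_2),
\end{equation*}
where $\curl_zw=(\partial_{z_i}w_j-\partial_{z_j}w_i)_{i,j}$. Then $|A\xi|$ is invariant under $\mathrm O(2)\times\mathrm O(k)$. Let
\begin{gather*}
Z_\pm=\{z:|z|\leq1,\ \pm z_k\geq\tfrac12|z|\},\qquad O_\pm=\{y:\tfrac12\leq\pm y_1\leq1,\ y_2\geq0\}\times Z_\pm,\\
\Omega=(-3,3)^d\setminus\big(([-1,1]^2\times\R^k)\cup O_+\cup O_-\big).
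\end{gather*}
The complement of $\Omega$ is a finite union of closed convex sets, namely $2d$ half-spaces and the three removed sets. Whenever some of these have a common point, they also have a common interior point. So near each boundary point the complement coincides with a set that is star-shaped with respect to a ball, and $\Omega$ is Lipschitz.

Fix balls $B_\pm\subset Z_\pm$. For $F\in L^{q'}(\R^k)$, $1\leq q'<+\infty$, $t\in(0,1]$ and $s\in[0,1]$, we have
\begin{equation}\label{eq:average}
\int_{B_+}\int_{B_-}|F(t((1-s)z_-+sz_+))|\,\mathrm dz_-\,\mathrm dz_+\leq Ct^{-k/q'}\|F\|_{L^{q'}}.
\end{equation}
This follows from H\"older's inequality, applied in $z_+$ if $s\geq\frac12$ and in $z_-$ otherwise.

The box $\Omega'=(-\frac12,\frac12)\times(1,3)\times(-3,3)^k$ is contained in $\Omega$. For $u\in L^1(\Omega')^m$ set
\begin{equation*}
\overline u(z)=\int_{-1/2}^{1/2}\int_1^3u_2(y,z)\,\mathrm dy_2\,\mathrm dy_1.
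\end{equation*}
Let $\ell(u)$ be the line integral of $\overline u$ along the segment from $z_-$ to $z_+$, averaged over $z_\pm\in B_\pm$. By \eqref{eq:average} with $t=q'=1$,
\begin{equation}\label{eq:l1}
|\ell(u)|\leq C\|u\|_{L^1(\Omega')}.
\end{equation}

\textbf{Step 2:} We claim that
\begin{equation}\label{eq:lq}
|\ell(v)|\leq C\|A\D v\|_{L^q(\Omega)}\qquad\text{for all }v\in C_c^\infty(\Omega)^m.
\end{equation}

For $|y_1|\leq1$ let $w(y_1,z)=\int_1^3v_2\,\mathrm dy_2$. Since $v_1$ vanishes at $y_2=1$ and at $y_2=3$, we have
\begin{equation*}
\partial_{y_1}w=\int_1^3(\partial_{y_1}v_2-\partial_{y_2}v_1)\,\mathrm dy_2.
\end{equation*}
Moreover, $w(\pm1,z)=0$ for $z\in Z_\pm$. It follows that
\begin{equation*}
\|\overline v\|_{L^q(Z_+\cup Z_-)}+\|\curl_z\overline v\|_{L^q(\R^k)}\leq C\|A\D v\|_{L^q(\Omega)}.
\end{equation*}
By Stokes' theorem on the triangle with vertices $0,z_-,z_+$, the line integral of $\overline v$ from $z_-$ to $z_+$ is bounded in modulus by a constant times
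\begin{equation*}
\int_0^1|\overline v(tz_-)|+|\overline v(tz_+)|\,\mathrm dt+\int_0^1\!\!\int_0^1|\curl_z\overline v|\big(t((1-s)z_-+sz_+)\big)\,\mathrm ds\,\mathrm dt.
\end{equation*}
Note that $tz_\pm\in Z_\pm$. We average over $z_\pm$ and use \eqref{eq:average} with $q'=q$. Since $q>k$, the function $t^{-k/q}$ is integrable on $(0,1)$, and \eqref{eq:lq} follows.

\textbf{Step 3:} A singular competitor.

Let $\chi\in C_c^\infty((-3,3)^2)$ equal $1$ near $[-1,1]^2$. Let $\psi$ be smooth on $\R^k\setminus\{0\}$ with compact support in $(-3,3)^k$, and homogeneous of degree zero on $\{0<|z|<2\}$. We require that $\psi=1$ on $Z_+\setminus\{0\}$ and $\psi=0$ on $Z_-\setminus\{0\}$. Since $|\D^2\psi|\leq C|z|^{-2}$ and $p<k/2$, we have $\psi\in W^{2,p}(\R^k)$. The map
\begin{equation*}
u^*=\big(\partial_{y_1}\chi\,\nabla_z\psi,\ \partial_{y_2}\chi\,\nabla_z\psi\big)
\end{equation*}
belongs to $W^{1,p}(\R^d)^m$ and vanishes a.e.\ outside $\Omega$. Hence $u^*\in W_0^{1,p}(\Omega)^m$. Furthermore, $A\D u^*=0$ and $\overline{u^*}=-\nabla_z\psi$, so that $\ell(u^*)=-1$.

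Let $g_\e$ be a mollification of $u^*$ at scale $\e$. For small $\e$ we have $g_\e\in C_c^\infty((-3,3)^d)^m$, $A\D g_\e=0$ and, by \eqref{eq:l1}, $|\ell(g_\e)|\geq\frac12$. The competitor $g_\e-u^*\in g_\e+W_0^{1,p}(\Omega)^m$ has energy $\|\D(g_\e-u^*)\|_{L^p(\Omega)}^p$, which tends to zero as $\e\to0$.

On the other hand, let $u=g_\e+v$ with $v\in C_c^\infty(\Omega)^m$. Then $u$ vanishes near $\{y_2=3\}$, so $\|u\|_{L^1(\Omega')}\leq C\|\D u\|_{L^p(\Omega)}$. Since $A\D v=A\D u$, estimates \eqref{eq:l1} and \eqref{eq:lq} give
\begin{equation*}
\tfrac12\leq|\ell(u)|+|\ell(v)|\leq C\|\D u\|_{L^p(\Omega)}+C\|A\D u\|_{L^q(\Omega)}.
\end{equation*}
Thus the energy on $g_\e+C_c^\infty(\Omega)^m$ is bounded below by a positive constant that does not depend on $\e$. Taking $g=g_\e$ with $\e$ small proves Theorem \ref{thm:example}.\qed

\end{document}
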